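# Large-scale geometry of Wasserstein spaces: rank one versus higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the quasi-isometry type of a Wasserstein space detects negative curvature of its base. A cocompact Hadamard space $X$ is a visibility space if and only if its quadratic Wasserstein space $\mathscr W_2(X)$ embeds quasi-isometrically in that of a tree, if and only if $\mathscr W_2(X)$ contains no quasi-isometric copy of $\mathscr W_2(\mathbb R^2)$. The main tool is a formula giving the Wasserstein distance on any tree up to constant factors. It implies that the quadratic Wasserstein space of a non-elementary hyperbolic group or of a rank one symmetric space embeds coarsely in $L^q$ for every $q>2$. We show that it does not for $q=2$.

## 1. Introduction

How much of the large-scale geometry of a non-positively curved space $X$ can be seen in its Wasserstein space $\mathscr W_2(X)$? Bertrand and Kloeckner [BK1] proved that if $X$ is a visibility space, then $\mathscr W_2(X)$ contains no isometric copy of the Euclidean plane. They also pointed out how fragile this is: as soon as $X$ contains a line, $\mathscr W_2(X)$ contains bi-Lipschitz copies of every $\mathbb R^n$. Later rigidity theorems, such as those of [BK2] and [Le], are likewise about exact isometries.

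Our first result is that rank one does survive quasi-isometries, provided the test object $\mathbb R^2$ is replaced by its own Wasserstein space. We write $T_3$ for the trivalent tree; the other definitions are recalled in Section 2.

**Theorem 1.1.** *For a cocompact Hadamard space $X$, the following are equivalent:*

1. *$X$ is a visibility space;*
2. *$\mathscr W_2(X)$ embeds quasi-isometrically in $\mathscr W_2(T_3)$;*
3. *$\mathscr W_2(\mathbb R^2)$ does not embed quasi-isometrically in $\mathscr W_2(X)$.*

*In particular, among such spaces, visibility is a quasi-isometry invariant of $\mathscr W_2(X)$.*

Behind this lies a linearization of optimal transport in negative curvature. Quantile functions embed $\mathscr W_p(\mathbb R)$ isometrically in $L^p$. Explicit formulas are also known for $p=1$ on trees [EM, MV] and for ultrametric spaces [Kl]. In the opposite direction, Andoni, Naor and Neiman [ANN] proved that for $p>1$ the space $\mathscr W_p(\mathbb R^3)$ embeds coarsely in no Banach space of non-trivial type. Recent positive results in $\mathbb R^n$ therefore concern subsets defined by moment bounds [LM]. In negative curvature, and in every dimension, the whole Wasserstein space can be embedded.

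**Theorem 1.2.** *Let $X$ be a Gromov hyperbolic space of bounded growth and let $1<p<q<\infty$. There are a map $\Psi:\mathscr W_p(X)\to L^q$ and a constant $C$ such that, for all $\mu,\nu$,*
$$C^{-1}\,\mathrm W_p(\mu,\nu)^{p/q}-C\leqslant\|\Psi(\mu)-\Psi(\nu)\|_q\leqslant C\,\mathrm W_p(\mu,\nu)^{p/q}+C.$$
*If $X$ contains a quasi-isometric copy of $T_3$, then $\mathscr W_2(X)$ does not embed coarsely in Hilbert space.*

This applies to hyperbolic groups and to Hadamard manifolds of pinched negative curvature. For trees we prove more (Theorem 3.1): there is no additive error, the constants do not depend on the tree, and $\Psi$ is explicit.

For symmetric spaces we get a complete answer.

**Theorem 1.3.** *Let $X$ be a symmetric space of non-compact type and let $1<p<\infty$. Then $\mathscr W_p(X)$ embeds coarsely in some uniformly convex Banach space if and only if $X$ has rank one.*

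The negative half follows from [ANN] in rank at least three, and we adapt that argument to rank two.

The passage from trees to hyperbolic spaces is provided by the following statement. It implies, for instance, that the Wasserstein space of any real hyperbolic space embeds quasi-isometrically in that of the hyperbolic plane.

**Theorem 1.4.** *Let $X$ be a Gromov hyperbolic space of bounded growth and let $1<p<\infty$. Then $\mathscr W_p(X)$ is a coarse retract of $\mathscr W_p(T_3)$. If $X$ contains a quasi-isometric copy of $T_3$, then $\mathscr W_p(T_3)$ is also a coarse retract of $\mathscr W_p(X)$.*

Its proof uses random embeddings in trees, an idea due in this setting to Krauthgamer and Lee [KL] and to Gartland [Ga], who used it to identify the Lipschitz-free spaces of hyperbolic groups. We do not decide whether the mutual retracts of Theorem 1.4 are quasi-isometric to one another.

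Section 3 treats trees and Section 4 hyperbolic spaces. Section 5 constructs families of measures moving along a graph and proves Theorem 1.3. Section 6 uses these families to separate the plane from trees and proves Theorem 1.1.

## 2. Reminders and notations

### 2.1. Wasserstein spaces

Base spaces are Polish, and $1<p<\infty$ throughout. The space $\mathscr W_p(Y)$ consists of the probability measures on $Y$ with finite $p$-th moment, with the distance
$$\mathrm W_p(\mu,\nu)^p=\min_\Pi\int d(x,y)^p\,\Pi(dx\,dy),$$
where $\Pi$ runs over the transport plans from $\mu$ to $\nu$. Finitely supported measures are dense, and $\mathscr W_p(Y)$ is geodesic when $Y$ is [Vi]. On the line, $\mathrm W_q$ is the $L^q(0,1)$ distance between quantile functions.

### 2.2. Large-scale notions

A map $F$ is *coarse Lipschitz* if $d(Fx,Fy)\leqslant Cd(x,y)+C$. Such a map is a *coarse embedding* if moreover $d(Fx,Fy)\geqslant\rho(d(x,y))$ for a nondecreasing $\rho$ tending to infinity. (On geodesic spaces this is the usual notion.) It is a *quasi-isometric embedding* if $\rho$ can be taken affine.

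A space $Y$ is a *coarse retract* of $Z$ if there are coarse Lipschitz maps $i:Y\to Z$ and $r:Z\to Y$ with $r\circ i$ at bounded distance from the identity. Then $i$ is a quasi-isometric embedding. This relation is transitive.

### 2.3. Hyperbolic and Hadamard spaces

Hyperbolic spaces are assumed to be geodesic. A space has *bounded growth* if, for some $R>r>0$ and some $N$, each ball of radius $R$ is covered by $N$ balls of radius $r$. By Bonk and Schramm [BS, Theorem 1.1], a hyperbolic space of bounded growth is quasi-isometric to a convex subset of some real hyperbolic space $\mathbb H^n$.

As in [BK1], a *Hadamard space* is a complete, locally compact $\mathrm{CAT}(0)$ space. It is a *visibility space* if any two distinct boundary points are joined by a geodesic, and it is *cocompact* if its isometry group acts cocompactly. A cocompact Hadamard space has bounded growth. For such a space, visibility, hyperbolicity and the absence of an isometric copy of $\mathbb R^2$ are equivalent [BH, II.9.33 and III.H.1.5].

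### 2.4. Obstructions to embeddings

Let $H=(V,E)$ be a finite connected multigraph with oriented edges. A *flow* is a vector $t\in\mathbb R^E$. Its *boundary* $\partial t\in\mathbb R^V$ is the inflow minus the outflow at each vertex, and $t$ is a *circulation* if $\partial t=0$. For $b\in\mathbb R^V$ of sum zero, put
$$\|b\|_H=\min\{\|t\|_1:\partial t=b\}=\max\{\langle\varphi,b\rangle:\varphi\text{ is 1-Lipschitz on }V\}.$$
When $b$ is integral, the minimum is attained at an integral flow. We shall use three known results.

**(B)** The binary tree of depth $n$ has Hilbert distortion of order $\sqrt{\log n}$ (Bourgain [Bo]).

**(MN)** The finite connected graphs do not embed coarsely, with common $C$ and $\rho$, in any Banach space of non-trivial type (Mendel and Naor [MN]). Uniformly convex spaces have non-trivial type.

**(NS)** For every $D$ there are a square grid $Q=(V,E)$ and a finite set $P\subset\mathbb Z^V$ of vectors with the same sum, such that $P$ with the distance $\|b-b'\|_Q$ has $L^1$ distortion greater than $D$.

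Indeed, Naor and Schechtman [NS] showed that the $L^1$ distortion of the space of probability measures on the grid tends to infinity; see [GO] for the sharp rate. Since $L^1$ distortion is determined by finite subsets, one can pass to finitely many rational measures and clear denominators.

## 3. Slicing the Wasserstein space of a tree

Let $T$ be a complete separable real tree with a root $o$. Let $\lambda$ be its length measure, which is $\sigma$-finite and restricts to Lebesgue measure on each segment. Write $z\prec x$ if $z\in[o,x]$ and $z\neq x$, and put $T_z=\{x:z\prec x\}$. Define
$$h_z(x)=d(z,x)\ \text{ if }x\in T_z,\qquad h_z(x)=0\ \text{ otherwise.}$$

Fix $q>p$ and set $\alpha=(p-1)/q\in(0,1)$. We compare two measures through their images on the line under the functions $h_z^\alpha$:
$$\mathcal S(\mu,\nu)=\int_T\mathrm W_q\big((h_z^\alpha)_\#\mu,\,(h_z^\alpha)_\#\nu\big)^q\,\lambda(dz).$$
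Let $\Psi(\mu)(z,\cdot)$ be the quantile function of $(h_z^\alpha)_\#\mu$. Then $\Psi(\mu)$ is a Borel function on $T\times(0,1)$, we have $\Psi(\delta_o)=0$, and
$$\mathcal S(\mu,\nu)=\|\Psi(\mu)-\Psi(\nu)\|_q^q.$$

The main result of this section is the following.

**Theorem 3.1 (slicing formula).** *There is $c_p>0$, depending only on $p$, such that for all $\mu,\nu\in\mathscr W_p(T)$,*
$$c_p\,\mathrm W_p(\mu,\nu)^p\leqslant\mathcal S(\mu,\nu)\leqslant\Big(2+\frac1{q-p}\Big)\mathrm W_p(\mu,\nu)^p.$$

Formally, at $p=1$ the slices become indicator functions and one recovers the formula $\mathrm W_1(\mu,\nu)=\int|\mu(T_z)-\nu(T_z)|\,\lambda(dz)$ of [EM].

### 3.1. Proof of the slicing formula

*Upper bound.* Let $x,y\in T$, and let $m$ be the point where $[o,x]$ and $[o,y]$ separate. Put $a=d(m,x)$, $b=d(m,y)$ and $\ell=a+b=d(x,y)$. Then
$$\int_T|h_z(x)^\alpha-h_z(y)^\alpha|^q\,\lambda(dz)\leqslant\frac{a^p+b^p}{p}+\int_0^\infty|(a+t)^\alpha-(b+t)^\alpha|^q\,dt.$$
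The last integrand is at most $\ell^{p-1}$ for $t\leqslant\ell$, and at most $\ell^qt^{p-1-q}$ for $t\geqslant\ell$. The right-hand side is thus at most $(2+\frac1{q-p})\ell^p$. Integrating against an optimal plan gives the upper bound.

In particular $\Psi$ is a continuous map into $L^q$. It therefore suffices to prove the lower bound for finitely supported $\mu,\nu$.

*A bound for one slice.* For $s,t\geqslant0$ and $R>0$ we have
$$|s^\alpha-t^\alpha|^q\geqslant R^{p-1}(\mathbf 1_{s\geqslant R}-\mathbf 1_{t>0}).$$
Integrate this against any coupling of $(h_z)_\#\mu$ and $(h_z)_\#\nu$, and do the same with $\mu$ and $\nu$ exchanged. For every $z$ and every $R\geqslant0$ we obtain
$$\mathrm W_q\big((h_z^\alpha)_\#\mu,(h_z^\alpha)_\#\nu\big)^q\geqslant R^{p-1}\Big(|\mu(T_z)-\nu(T_z)|-(\mu+\nu)\{0<h_z<R\}\Big).\tag{1}$$
We shall take for $R$ a small multiple of the speed of the transport near $z$, read off from a potential.

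*The potential.* Let $\Pi$ be an optimal plan. Kantorovich duality gives functions $\varphi$ on $\operatorname{supp}\mu$ and $\psi$ on $\operatorname{supp}\nu$ such that $\psi(y)-\varphi(x)\leqslant d(x,y)^p$, with equality on $\operatorname{supp}\Pi$. Set
$$u(z)=\min_{x\in\operatorname{supp}\mu}\big(\varphi(x)+2^pd(x,z)^p\big).$$
Then $u\leqslant\varphi$ on $\operatorname{supp}\mu$ and $u\geqslant\psi$ on $\operatorname{supp}\nu$.

The function $u$ is Lipschitz on the finite subtree $T_0$ spanned by $o$ and the two supports. If $u'$ is its derivative in the direction away from $o$, then $u(x)=u(o)+\int_{z\prec x}u'(z)\,\lambda(dz)$ on $T_0$. Hence
$$\mathrm W_p(\mu,\nu)^p\leqslant\int u\,d(\nu-\mu)\leqslant\int_{T_0}|u'(z)|\,|\mu(T_z)-\nu(T_z)|\,\lambda(dz).\tag{2}$$

Put $v=|u'|^{1/(p-1)}$ and $A=6(2^pp)^{1/(p-1)}$. We claim that for almost every $z\in T_0$, every $(x,y)\in\operatorname{supp}\Pi$ and $w\in\{x,y\}$,
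$$v(z)\leqslant A\big(d(z,w)+d(x,y)\big).\tag{3}$$
Let $x'$ attain the minimum defining $u(z)$, and write $s=d(x',z)$, $r=d(x,z)$ and $\ell=d(x,y)$. Then
$$2^ps^p-2^pr^p\leqslant\varphi(x)-\varphi(x')\leqslant d(x',y)^p-\ell^p\leqslant2^{p-1}s^p+2^{p-1}(r+\ell)^p.$$
It follows that $s\leqslant3(r+\ell)\leqslant6(d(z,w)+\ell)$. Since $|u'(z)|\leqslant2^pp\,s^{p-1}$ almost everywhere, (3) follows.

*Conclusion.* Let $\eta=\frac14(2A)^{-p}$, so that $\eta A\leqslant\frac12$, and put $R(z)=\eta v(z)$. Take $(x,y)$, $w$ and $\ell$ as above. If $0<h_z(w)<R(z)$, then (3) gives $R(z)\leqslant\eta A(R(z)+\ell)$, and so $R(z)\leqslant2\eta A\ell$.

All such $z$ lie on the single segment $[o,w]$, within distance $2\eta A\ell$ of $w$. Consequently
$$\int_{T_0}R(z)^{p-1}\,\mathbf 1_{0<h_z(w)<R(z)}\,\lambda(dz)\leqslant(2\eta A)^p\,d(x,y)^p.$$
Sum over $w\in\{x,y\}$ and integrate against $\Pi$. This bounds the integral over $T_0$ of the error term in (1). Together with (2), we get
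$$\mathcal S(\mu,\nu)\geqslant\big(\eta^{p-1}-2(2\eta A)^p\big)\mathrm W_p(\mu,\nu)^p=\tfrac12\eta^{p-1}\,\mathrm W_p(\mu,\nu)^p.\qquad\square$$

### 3.2. The critical exponent

For $p=2$, letting $q$ tend to $2$ gives the estimate that will distinguish trees from the plane.

**Corollary 3.2.** *There is a universal constant $C$ with the following property. For every $M\subset\mathscr W_2(T)$ of diameter at most $R$ and every $\Delta\geqslant3$, there is a map $f$ from $M$ to Hilbert space such that*
$$\mathrm W_2(\mu,\nu)^2\leqslant\|f(\mu)-f(\nu)\|^2\leqslant C\log\Delta\cdot\max\big(\mathrm W_2(\mu,\nu),R/\Delta\big)^2.$$

By (B), the factor $\log\Delta$ is optimal already for Dirac masses.

*Proof.* Take $q=2+\varepsilon$ with $\varepsilon=1/\log\Delta$. Fix $\mu_0\in M$ and put $g=\Psi-\Psi(\mu_0)$. Let $f=\theta\circ g$, where $\theta(a)=\operatorname{sign}(a)|a|^{q/2}$ is the Mazur map. For real $a,b$,
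$$\tfrac12|a-b|^q\leqslant|\theta(a)-\theta(b)|^2\leqslant\tfrac94|a-b|^2\max(|a|,|b|)^{q-2}.$$
Write $W=\mathrm W_2(\mu,\nu)$. Theorem 3.1 and Hölder's inequality give
$$\tfrac12c_2W^2\leqslant\|f(\mu)-f(\nu)\|_2^2\leqslant\tfrac94\Big(\frac{3W^2}\varepsilon\Big)^{2/q}\Big(\frac{6R^2}\varepsilon\Big)^{1-2/q}.$$
With $m=\max(W,R/\Delta)$, we have $W^{4/q}R^{2-4/q}\leqslant m^2\Delta^\varepsilon=e\,m^2$. It remains to rescale $f$. $\square$

The logarithmic loss forbids even a coarse embedding. We amplify (B) by taking products, in the spirit of [AMM].

**Proposition 3.3.** *The space $\mathscr W_2(T_3)$ does not embed coarsely in Hilbert space.*

*Proof.* Suppose that $\rho(\mathrm W_2(\mu,\nu))\leqslant\|F\mu-F\nu\|\leqslant C(1+\mathrm W_2(\mu,\nu))$ with $\rho\geqslant0$, and fix $D$. By (B), some finite set $M$ of vertices of $T_3$ has Hilbert distortion greater than $D$. By duality [Ma, Proposition 15.5.2], there are symmetric nonnegative weights $a,b$ on $M\times M$ such that
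$$\sum b_{xy}|g(x)-g(y)|^2\leqslant\sum a_{xy}|g(x)-g(y)|^2\quad\text{for all }g:M\to\mathbb R,\tag{4}$$
while, after normalization,
$$\frac1{|M|}\sum a_{xy}d(x,y)^2=1,\qquad B:=\frac1{|M|}\sum b_{xy}d(x,y)^2>D^2.$$

Give $M^N$ the distance defined by $d_N(x,y)^2=N^{-1/2}\sum_id(x_i,y_i)^2$. This space embeds isometrically in $\mathscr W_2(T_3)$. Indeed, place $N$ copies of $M$, dilated by the factor $N$, far apart in $T_3$. Put mass $N^{-5/2}$ at the point $x_i$ of the $i$-th copy, and put the remaining mass at a fixed distant point. We may therefore regard $F$ as a function on $M^N$.

Let $Z^a$ be the Markov process on $M^N$, started from the uniform measure, whose coordinates jump independently from $x$ to $y$ at rate $a_{xy}$. Denote its generator by $-\mathcal L_a$, and define $Z^b$ and $\mathcal L_b$ likewise. By (4), $0\leqslant\mathcal L_b\leqslant\mathcal L_a$ as self-adjoint operators.

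Let $\tau$ be an independent exponential variable of mean $1$, and let $\theta=N^{-1/2}$. Then
$$\mathbb E\|F(Z^a_{\theta\tau})-F(Z^a_0)\|^2=2\big\langle F,\,F-(I+\theta\mathcal L_a)^{-1}F\big\rangle,$$
and similarly for $b$. Inversion reverses the order of positive operators, so this quantity is no larger for $b$ than for $a$.

Over a time $s$, the squared displacement of one coordinate of $Z^b$ has mean $Bs+O(s^2)$ and variance $O(s)$. Hence $d_N(Z^b_0,Z^b_{\theta\tau})^2\to B\tau$ in probability as $N\to\infty$. Likewise $\mathbb E\,d_N(Z^a_0,Z^a_{\theta\tau})^2\to1$. We conclude that $\rho(D)^2\,\mathbb P(\tau>1)\leqslant4C^2$ for every $D$, which is absurd. $\square$

## 4. From trees to hyperbolic spaces

A hyperbolic space need not embed in a tree. For Wasserstein spaces, a random embedding with bounded $p$-th moments is enough.

**Lemma 4.1.** *Let $(i_s)$ be a jointly measurable family of maps $Y\to Z$ indexed by a probability space, with $i_s(y_0)$ independent of $s$ or bounded for some $y_0$. Let $r:Z\to Y$ be Borel and coarse Lipschitz. Assume that for all $y,y'$ and $s$,*
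$$d(r\,i_sy,y)\leqslant C,\qquad\big(\mathbb E_s\,d(i_sy,i_sy')^p\big)^{1/p}\leqslant C\,d(y,y')+C.$$
*Then $\mathscr W_p(Y)$ is a coarse retract of $\mathscr W_p(Z)$.*

*Proof.* Use the maps $\mu\mapsto\mathbb E_s\,(i_s)_\#\mu$ and $r_\#$. Pushing transport plans forward shows that both are coarse Lipschitz. The law of $(y,r\,i_sy)$, where $y$ has law $\mu$, shows that their composition moves each $\mu$ by at most $C$. $\square$

A coarse Lipschitz map on a separable space is at bounded distance from a Borel one. So, in particular, coarse retracts pass to Wasserstein spaces.

*Proof of Theorem 1.4.* By [BS] and nearest-point projection, $X$ is a coarse retract of some $\mathbb H^n$. Realize $\mathbb H^n$ in the half-space model $\mathbb H^{n+1}=\mathbb R^n\times(0,\infty)$ as the hemisphere $\Sigma$ of radius $\frac15$ centered at $(\frac14,\dots,\frac14)$.

Let $\mathcal D$ be the tree whose vertices are the dyadic subcubes of $[0,1)^n\times[0,1)^n$, each joined to its children. It is quasi-isometric to the rooted binary tree, so it is a coarse retract of $T_3$. For the first assertion it is enough to apply Lemma 4.1 to $Y=\Sigma$ and $Z=\mathcal D$.

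Let $s$ be uniform in $[0,\frac12)^n$. For $(x,h)\in\Sigma$, put $j=\lfloor\log_2(1/h)\rfloor$, and let $i_s(x,h)$ be the cube of side $2^{-j}$ containing $(x+s,s)$. Thus the tree records the random shift along with the shifted point.

To a cube of side $2^{-j}$ with lower corner $(b,\sigma)$, associate the point $(b-\sigma,2^{-j})\in\mathbb H^{n+1}$, and let $r$ be the projection of this point to $\Sigma$. Extend $r$ to the edges by choosing a nearest vertex. A cube and its parent give points at bounded hyperbolic distance, so $r$ is coarse Lipschitz. For the cube $i_s(x,h)$ we have $|b-\sigma-x|_\infty\leqslant2^{-j}$, so $r\circ i_s$ is uniformly close to the identity.

Now let $(x,h),(x',h')\in\Sigma$ be at distance at most $1$. Then $|j-j'|\leqslant2$ and $|x-x'|_\infty\leqslant C2^{-j}$. The probability that $x+s$ and $x'+s$ lie in different dyadic cubes of side $2^{k-j}$ is at most $Cn2^{-k}$. Outside this event, and for $k\geqslant2$, the two images are at distance at most $2k+2$ in $\mathcal D$. Their distance therefore has a uniformly bounded $p$-th moment. For two arbitrary points, subdivide the geodesic joining them and use Minkowski's inequality. This verifies the hypotheses of Lemma 4.1.

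For the second assertion, restrict a quasi-isometric embedding $T_3\to X$ to a net so separated that the restriction is bi-Lipschitz. Complete real trees are injective metric spaces, so the inverse map extends to a Lipschitz map $X\to T_3$. Thus $T_3$ is a coarse retract of $X$, and Lemma 4.1 applies again. $\square$

*Proof of Theorem 1.2.* Compose the quasi-isometric embedding $\mathscr W_p(X)\to\mathscr W_p(T_3)$ with the map $\Psi$ of Theorem 3.1. The last assertion follows from Proposition 3.3 and the second part of Theorem 1.4. $\square$

## 5. Wires and higher rank

Let $Y$ be either the Euclidean plane or the *triplane*, made of three half-planes glued along their boundary lines. Both admit dilations. A *drawing* of a multigraph is an embedding in $Y$ whose edges are polygonal arcs with lengths in $[1,2]$.

Every finite planar multigraph can be drawn in the plane, and every finite graph can be drawn in the triplane [BeK]. To meet the length condition, shrink a polygonal embedding and add zigzags.

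Using closely spaced atoms as relays along a graph is the method of [ANN], where it is traced to work of Austin and Naor. We shall also let the atoms slide along the edges.

**Lemma 5.1 (wires).** *Let $H=(V,E)$ be a finite connected multigraph drawn in $Y$, and let $K$ be a positive integer. There are measures $\mu_t\in\mathscr W_p(Y)$, indexed by the flows with $\|t\|_\infty\leqslant K$, such that:*

1. *$\mu_t=\mu_{t'}$ if $t'-t$ is an integral circulation;*
2. *$\mathrm W_p(\mu_t,\mu_{t'})^p\leqslant2^{p+1}\|t'-t\|_p^p$;*
3. *$\mathrm W_p(\mu_t,\mu_{t'})^p\geqslant\frac12\|\partial(t'-t)\|_H$ if $t'-t$ is integral.*

*Proof.* Parametrize each edge $e$ at constant speed by $\gamma_e:[0,1]\to Y$, and extend $\gamma_e$ to $\mathbb R$ by its endpoint values. For an integer $n\geqslant2K+1$, set
$$\sigma_t=\sum_{e\in E}\ \sum_{j=-K}^{n+K}\delta_{\gamma_e((j+t_e)/n)}.$$
Increasing $t_e$ by $1$ has the net effect of moving one atom from the tail of $e$ to its head. So $\sigma_{t'}-\sigma_t=\partial(t'-t)$ whenever $t'-t$ is integral. In general, matching atoms with the same indices transports $\sigma_t$ to $\sigma_{t'}$ at cost at most $2^{p+1}n^{1-p}\|t'-t\|_p^p$.

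For the lower bound, choose on each edge finitely many closed straight segments, of total length at least $\frac12$, which avoid the corners and the endpoints. Any 1-Lipschitz function $\varphi$ on $V$ extends to a continuous function $g$ on the drawing, which is affine with slope at most $2$ on these segments and locally constant elsewhere.

The drawing is covered by two kinds of relatively open sets: the open straight pieces of the edges, and the components of the complement of the chosen segments. Let $\eta$ be a Lebesgue number of this cover. Assume that $t'-t$ is integral, and let $x\neq y$ be atoms of $\sigma_t+\sigma_{t'}$. There are three cases.

- If $x$ and $y$ lie on one open straight piece, then $d(x,y)\geqslant1/n$ and $|g(x)-g(y)|\leqslant2d(x,y)$.
- If they lie in one set of the second kind, then $g(x)=g(y)$.
- Otherwise $d(x,y)\geqslant\eta$, while $|g(x)-g(y)|\leqslant|V|$.

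For $n$ large, all three cases give $|g(x)-g(y)|\leqslant2n^{p-1}d(x,y)^p$. Every plan from $\sigma_t$ to $\sigma_{t'}$ thus costs at least $\frac12n^{1-p}\langle\varphi,\partial(t'-t)\rangle$, and we maximize over $\varphi$.

Finally, normalize $\sigma_t$ to a probability measure, and dilate $Y$ so that $\mathrm W_p^p$ equals $n^{p-1}$ times the optimal cost between the unnormalized measures. $\square$

*Proof of Theorem 1.3.* In rank one, $X$ is hyperbolic and has bounded growth, so Theorem 1.2 applies.

In higher rank, $X$ contains a totally geodesic product of a hyperbolic plane and a line. Three rays at mutual angles $2\pi/3$ in the first factor then give a bi-Lipschitz copy of the triplane $Y$ in $X$, and hence of $\mathscr W_p(Y)$ in $\mathscr W_p(X)$.

Let $H$ be a finite connected graph, and apply Lemma 5.1 in $Y$ with $K=2$. For each vertex $v$, let $t_v$ be the unit flow along a simple path from a base vertex to $v$. Up to an integral circulation, $t_w-t_v$ is the unit flow along a shortest path from $v$ to $w$. Therefore
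$$\tfrac12d_H(v,w)\leqslant\mathrm W_p(\mu_{t_v},\mu_{t_w})^p\leqslant2^{p+1}d_H(v,w).$$
All finite connected graphs thus embed coarsely in $\mathscr W_p(X)$ with common moduli, and we conclude by (MN). $\square$

## 6. The plane and the rank

A space of higher rank may contain planes but no triplane, so Theorem 1.1 requires a finer obstruction. Austin and Naor showed that $\mathscr W_2(\mathbb R^2)$ has no bi-Lipschitz embedding in $L^1$ (see [ANN]). We need to beat the logarithmic loss that Corollary 3.2 allows.

To do so, we replace each edge of a grid by $L$ parallel wires. This forces a factor $\log L$ in the squared Hilbert distortion, and we show that this factor is multiplied by the $L^1$ distortion in (NS). The Fourier argument is in the tradition of Khot and Naor's treatment of flat tori [KN], and the final averaging over multiples goes back to [BDK].

**Theorem 6.1.** *The space $\mathscr W_2(\mathbb R^2)$ does not embed quasi-isometrically in $\mathscr W_2(T)$ for any complete separable real tree $T$.*

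*Proof.* Suppose that it does. After a large dilation, the embedding is bi-Lipschitz on any given finite set, with fixed constants. So the conclusion of Corollary 3.2 holds, with some constant $C_0$, for all finite subsets of $\mathscr W_2(\mathbb R^2)$.

Fix a grid $Q=(V,E)$ and a finite set $P\subset\mathbb Z^V$ of vectors with the same sum. We shall embed $P$ in $L^1$ with distortion bounded in terms of $C_0$ alone, contradicting (NS).

Constants implicit in $\lesssim$ and $\gtrsim$ depend only on $C_0$. The symbol $C_Q$ denotes constants that may also depend on $Q$ and $P$. The integer $L$ is large in terms of all of these. We write $\langle\theta\rangle$ for the distance from $\theta$ to $\mathbb Z$.

*Step 1: a group of configurations.* Let $H$ be the planar multigraph obtained by replacing each edge $e$ of $Q$ by $L$ parallel copies $(e,1),\dots,(e,L)$. Then $\|\cdot\|_H=\|\cdot\|_Q$.

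Let $G$ be the group of flows on $H$ with values in $L^{-1}\mathbb Z$, modulo integral circulations. The boundary map sends $G$ onto the zero-sum vectors of $(L^{-1}\mathbb Z)^V$, with finite kernel. It identifies the classes of integral flows with the zero-sum vectors of $\mathbb Z^V$, which we regard from now on as elements of $G$.

Fix a vertex $v_0$, and put
$$|t|=\max_{v\neq v_0}|\partial t(v)|,\qquad B=\{t\in G:|t|\leqslant L\}.$$
Each element of the finite set $B$ has a representative with entries bounded by $C_Q$. To find it, keep the fractional part, reroute the integral part along a spanning tree of $Q$, and spread it as evenly as possible over the parallel copies.

Lemma 5.1, with $K$ exceeding this bound by at least $1$, defines measures $\mu_t$ for $t\in B$. They form a set of diameter at most $C_Q\sqrt L$. Apply the conclusion of Corollary 3.2 with $\Delta=L^2$, and translate so that $f(0)=0$. We obtain a Hilbert-valued function $f$ on $B$ with the following properties, valid whenever the arguments lie in $B$:

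- $\|f(t)\|^2\leqslant C_QL\log L$;
- $\|f(t+s)-f(t)\|^2\lesssim\|s\|_2^2\log L$ for every non-zero $L^{-1}\mathbb Z$-valued flow $s$ with $\|s\|_\infty\leqslant1$;
- $\|f(t+b)-f(t)\|^2\geqslant\frac12\|b\|_Q$ for every zero-sum $b\in\mathbb Z^V$.

*Step 2: averaging over translations.* Let $\chi(t)=\min\big(1,\,4|V|(1-|t|/L)_+\big)$. Put $F=\chi f$ on $B$ and $F=0$ elsewhere, and define
$$\mathcal E(s)=\frac1{\#B}\sum_{t\in G}\|F(t+s)-F(t)\|^2.$$
Since $|\chi(t+s)-\chi(t)|\leqslant4|V|\,|s|/L$, the first two properties give, for $s$ as in the second,
$$\mathcal E(s)\lesssim\|s\|_2^2\log L+C_Q\,|s|^2L^{-1}\log L.$$
Let $s_{e,i}$ be the flow with value $1/L$ on $(e,i)$ and $0$ elsewhere, and let $s_e=\sum_is_{e,i}$. Then
$$\mathcal E(s_{e,i})\lesssim L^{-2}\log L,\qquad\mathcal E(s_e)\leqslant C_QL^{-1}\log L.\tag{5}$$

Put $J=\lfloor L^{1/8}\rfloor$, and let $b\in P-P$ and $1\leqslant j\leqslant J$. The proportion of $t\in B$ with $\chi(t)=\chi(t+jb)=1$ tends, uniformly in $b$ and $j$, to $(1-\frac1{4|V|})^{|V|-1}\geqslant\frac34$. Hence
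$$\mathcal E(jb)\gtrsim j\,\|b\|_Q.\tag{6}$$

By Plancherel's theorem, there is a finite positive measure $\omega$ on the group of characters $\xi:G\to\mathbb R/\mathbb Z$ such that $\mathcal E(s)=\int|1-e^{2\pi i\xi(s)}|^2\,d\omega$. In particular, $\mathcal E(s)$ is comparable to $\int\langle\xi(s)\rangle^2\,d\omega$.

*Step 3: integrality turns a quadratic bound into a linear one.* Write $\xi(s_{e,i})=y_{e,i}/L$ modulo $1$, with $|y_{e,i}|\leqslant L/2$. The unit flows $Ls_{e,i}$, for $1\leqslant i\leqslant L$, all define the same element of $G$. So the numbers $y_{e,i}$ are all congruent modulo $1$ to a single $x_e\in[-\frac12,\frac12]$. Set
$$a_e=\frac1L\sum_iy_{e,i}^2,\qquad m_e=\frac1L\sum_iy_{e,i}.$$
Since $\xi(s_e)=m_e$ modulo $1$, the bounds (5) give
$$\int a_e\,d\omega\lesssim\log L,\qquad\int\langle m_e\rangle^2\,d\omega\leqslant C_QL^{-1}\log L.$$

If the integer $k=|y_{e,i}-x_e|$ is not zero, then $|y_{e,i}|\geqslant k/2$. So $|y_{e,i}-x_e|\leqslant4y_{e,i}^2$ in all cases, and therefore $|m_e-x_e|\leqslant4a_e$. It follows that either $|x_e|\leqslant8a_e$ or $|x_e|\leqslant2\langle m_e\rangle$. Consequently
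$$\int\min\big(|x_e|,\sqrt L\,x_e^2\big)\,d\omega\leqslant\int\big(8a_e+4\sqrt L\,\langle m_e\rangle^2\big)\,d\omega\lesssim\log L.\tag{7}$$

Let $\Omega=\{\xi:\max_e|x_e|\geqslant L^{-1/4}\}$. By (7), $\omega(\Omega)\leqslant C_QL^{1/4}\log L$. The integrand on the left of (7) is always at least $|x_e|-L^{-1/2}$, and outside $\Omega$ it is at least $L^{1/4}x_e^2$. Hence
$$\int_\Omega|x_e|\,d\omega\lesssim\log L,\qquad\int_{\Omega^c}\max_ex_e^2\,d\omega\leqslant C_QL^{-1/4}\log L.\tag{8}$$

*Step 4: an embedding in $L^1$.* For zero-sum $b\in\mathbb Z^V$, define
$$N(b)=\int_\Omega\langle\xi(b)\rangle\,d\omega.$$
The circle $\mathbb R/\mathbb Z$ embeds isometrically in $L^1$, so the pseudo-distance $N(b-b')$ on $P$ does too.

Let $t$ be an integral flow on $Q$ with $\partial t=b$ and $\|t\|_1=\|b\|_Q$. Then $\langle\xi(b)\rangle\leqslant\sum_e|t_e||x_e|$, and the first bound in (8) gives
$$N(b)\lesssim\|b\|_Q\log L.$$

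For the converse, let $b\in P-P$ be non-zero. We use the elementary inequality
$$\sum_{j\geqslant1}\frac{\langle j\theta\rangle^2}{j^2}\leqslant\sum_{j\geqslant1}\min\big(\langle\theta\rangle^2,j^{-2}\big)\lesssim\langle\theta\rangle$$
on $\Omega$, and the bound $\langle\xi(jb)\rangle\leqslant j\|b\|_Q\max_e|x_e|$ on its complement. With (6) and (8), this yields
$$\|b\|_Q\log J\lesssim\sum_{j=1}^J\frac{\mathcal E(jb)}{j^2}\lesssim N(b)+C_Q\,J\,L^{-1/4}\log L.$$
The last term tends to $0$ as $L\to\infty$. Thus $N(b)\gtrsim\|b\|_Q\log L$ for $L$ large.

So $P$ embeds in $L^1$ with distortion bounded in terms of $C_0$ alone, which is the desired contradiction. $\square$

*Proof of Theorem 1.1.* If $X$ is a visibility space, it is hyperbolic and has bounded growth, so (2) follows from Theorem 1.4. Theorem 6.1 shows that (2) implies (3). If $X$ is not a visibility space, it contains an isometric copy of $\mathbb R^2$. Then $\mathscr W_2(X)$ contains an isometric copy of $\mathscr W_2(\mathbb R^2)$, and (3) fails. $\square$

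**Remark 6.2.** By Theorem 1.4, no invariant that is monotone under quasi-isometric embeddings can distinguish the Wasserstein spaces of two non-elementary hyperbolic groups. Deciding whether $\mathscr W_2(X)$ determines such an $X$ up to quasi-isometry would therefore require an argument that uses surjectivity.
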